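\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{Compactified Jacobians of Plane Branches:\\ Cells, Dimensions and Euler Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Jacobi factor of a plane branch is stratified by semi-modules of values. For one Puiseux pair the strata are affine cells, whose dimensions E.~Gorsky and M.~Mazin related to the $q,t$-Catalan numbers. We determine all branches for which the strata are affine cells. For an arbitrary branch we bound the dimensions of the strata and prove that the admissible strata have Euler characteristic $1$. In general the Euler characteristic of a stratum can be any integer, and it is not an equisingularity invariant.
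\end{abstract}

\section{Introduction}

A.~Beauville showed in \cite{Be} that the topology of the compactified Jacobian of a rational curve with unibranch singularities is governed by local spaces, the Jacobi factors. A basic tool for studying them is the stratification by sets of values, which we now recall. Consider a plane branch with a primitive parametrisation
$$x=t^p,\qquad y=\sum_{i\ge q}y_it^i,\qquad y_q=1.$$
By a \emph{lattice} we mean a free $\C[[x]]$-submodule of rank $p$ in $K=\C((t))$.

\begin{definition}
A \emph{semi-module} is a subset $\Delta\subset\Z$ which is bounded below, contains all large integers and is closed under adding $p$ and $q$. Its \emph{generators} are the $p$ elements of $\Delta\setminus(\Delta+p)$. We put
$$\dim\Delta=\sum_{a\ \text{a generator}}\bigl|[a,a+q)\setminus\Delta\bigr|.$$
The \emph{stratum} $J_\Delta$ is the reduced variety of lattices $L$ such that $yL\subset L$ and the set of values $\{\ord f:0\ne f\in L\}$ equals $\Delta$.
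\end{definition}

The Jacobi factor is the disjoint union of the strata with $\min\Delta=0$. J.~Piontkowski \cite{Pi} proved that for coprime $p$ and $q$ the stratum $J_\Delta$ is an affine space of dimension $\dim\Delta$. In this case E.~Gorsky and M.~Mazin \cite{GM} encoded $\Delta$ by a Young diagram $D$ and obtained the formula
\begin{equation}\label{GMformula}
\dim J_\Delta=\dim\Delta=\frac{(p-1)(q-1)}{2}-h^+_{p/q}(D),
\end{equation}
where $h^+_{p/q}$ is the rational dinv statistic.

Such a description is known for a few other branches. The nonempty strata are affine spaces for three families with two Puiseux pairs \cite{Pi}, and for the branches with characteristic exponents $(nd;md,md+1)$ by a theorem of Gorsky, Mazin and A.~Oblomkov \cite{GMO}. On the other hand, I.~Cherednik and I.~Philipp \cite{CP} computed examples with non-affine strata. For arbitrary branches, O.~Kivinen and C.-C.~Tsai \cite{KT} found the weight polynomial of the whole Jacobi factor. Recently Oblomkov \cite{Ob} found the motivic classes of the unions of strata with a given $|\Z_{\ge0}\setminus\Delta|$. These results do not describe individual strata.

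Our first theorem gives the exact range in which the cell decomposition underlying \eqref{GMformula} exists.

\begin{theorem}\label{A}
All nonempty strata of a singular plane branch are affine spaces if and only if its characteristic exponents have one of the forms
$$(p;q),\quad (nd;md,md+1),\quad (4;2m,\beta),\quad (6;8,\beta),\quad (6;10,\beta).$$
In particular, every branch with at least three Puiseux pairs has a nonempty stratum which is not an affine space.
\end{theorem}

The ``if'' part consists of the results of \cite{Pi} and \cite{GMO} quoted above. We prove the converse by exhibiting an explicit non-affine stratum for every other branch.

Next we show what survives in general. For $k\ge q$, let $e(k)$ be the greatest common divisor of $p$ and of all $i<k$ with $y_i\ne0$. The following notions extend those of \cite{Pi} and \cite{GMO} to any number of Puiseux pairs.

\begin{definition}
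A pair $(j,k)$ with $k>q$ and $j\in\Z/e(k)$ is \emph{suspicious} if $a+k\notin\Delta$ for every generator $a\equiv j\pmod{e(k)}$. Let $\sigma(\Delta)$ be the number of suspicious pairs. We call $\Delta$ \emph{admissible} if there is no suspicious pair $(j,k)$ with $e(k+1)<e(k)$.
\end{definition}

If $a$ is the largest generator, then $a+k\in\Delta$ for all $k\ge0$. Hence no pair with $e(k)=1$ is suspicious, and $\sigma(\Delta)$ is finite.

\begin{theorem}\label{B}
Let $\Delta$ be a semi-module for an arbitrary plane branch.
\begin{enumerate}
\item[(a)] Every irreducible component $Y$ of $J_\Delta$ satisfies
$$\dim\Delta\le\dim Y\le\dim\Delta+\sigma(\Delta).$$
\item[(b)] If $\Delta$ is admissible, then $\chi(J_\Delta)=1$.
\item[(c)] Suppose that $y=t^q+\lambda t^{q+s}+\cdots$, where $\lambda\neq0$ and $s$ is coprime to $\gcd(p,q)>1$. If $\Delta$ is admissible and $J_\Delta$ is smooth, then
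$$\dim J_\Delta=\dim\Delta+\sigma(\Delta).$$
\end{enumerate}
\end{theorem}

For coprime $p,q$ we have $\sigma(\Delta)=0$, and (a) gives the first equality in \eqref{GMformula}. For the special branches in (c), it was conjectured in \cite{GMO} that $\chi(J_\Delta)$ equals $1$ for admissible $\Delta$ and $0$ otherwise. Part (b) establishes the first half of this statement for all plane branches. The second half has no such extension.

\begin{theorem}\label{C}
(a) For every large odd $\beta$ there is a non-admissible $\Delta$ such that, in the equisingular family $(t^{22},\,t^{72}+\mu t^{74}+t^\beta)$, one has $\chi(J_\Delta)=0$ for $\mu=0$ and $\chi(J_\Delta)=1$ for $\mu\ne0$.

(b) Every integer is the Euler characteristic of a stratum of a branch with three Puiseux pairs.
\end{theorem}

In Section \ref{sec:eq} we reduce a stratum to a system of $\sigma(\Delta)$ equations and prove Theorem \ref{B}. The method is to solve a conjugacy problem one degree at a time. It follows the approach of \cite{GKM} to equivalued affine Springer fibers, and the induction on the number of Puiseux pairs is in the spirit of \cite{Ts}. Section \ref{sec:cells} contains the proof of Theorem \ref{A}. In Section \ref{sec:nested} we relate strata to nested pairs of lattices and deduce Theorem \ref{C}. A small example is worked out in the Appendix.

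\section{Equations of the strata}\label{sec:eq}

\subsection{Preliminaries}

We write $X\sim Y$ if $X\times\C^a\cong Y\times\C^b$ for some $a,b$. The following standard facts will be used without further comment.
\begin{itemize}
\item The Euler characteristic is additive on constructible sets. If all fibres of a morphism $X\to Y$ have Euler characteristic $c$, then $\chi(X)=c\,\chi(Y)$. If a torus $T$ acts on $X$, then $\chi(X)=\chi(X^T)$.
\item If $H$ is a closed subgroup of a complex unipotent group $G$, then $H$ and $G/H$ are affine spaces, and $G\to G/H$ has a regular section.
\end{itemize}

Let $\g$ be the algebra of $\C((x))$-linear operators on $K$. Let $\g_k$ consist of the operators
$$\zeta:t^a\mapsto\zeta(a)\,t^{a+k},$$
where the number $\zeta(a)$ depends only on $a\bmod p$. Every $\eta\in\g$ is a Laurent series $\sum\eta_k$ with $\eta_k\in\g_k$. The symbols $\eta_{\le k}$, $\g_{>k}$ and $\g_{\ge k}$ have the obvious meaning. For $\omega^p=1$, let $D_\omega$ be the substitution $t\mapsto\omega t$. The operators $t^kD_\omega$ form a basis of $\g_k$, so every $A\in\g$ has a unique expansion
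$$A=\sum_{\omega^p=1}A_\omega D_\omega,\qquad A_\omega\in K.$$
For $k>q$, $\zeta\in\g_k$ and $j\in\Z/e(k)$, put
$$\tr_j\zeta=\sum_{a\in\Z/p,\ a\equiv j\ (e(k))}\zeta(a),\qquad \tr\zeta=(\tr_j\zeta)_j.$$

Let $L_\Delta$ be the lattice spanned by the $t^a$ with $a\in\Delta$, and let $\kk\subset\g$ be the algebra of operators preserving it. This algebra is graded. Its piece $\kk_k$ is given by the equations $\zeta(a)=0$ for all generators $a$ with $a+k\notin\Delta$. Thus $(j,k)$ is suspicious exactly when $\tr_j$ vanishes on $\kk_k$.

A lattice with the set of values $\Delta$ has a basis $f_a=t^a+\cdots$ indexed by the generators. Therefore such lattices form one orbit of the group $U=1+\g_{>0}$. The lattice $gL_\Delta$ belongs to $J_\Delta$ if and only if $g^{-1}yg\in\kk$.

\subsection{The conjugacy class of $y$}

\begin{lemma}\label{key}
For $k>q$ and $\zeta\in\g_k$ the following are equivalent:
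\begin{enumerate}
\item[(i)] $\tr\zeta=0$;
\item[(ii)] $[y,A]\equiv\zeta\pmod{\g_{>k}}$ for some $A\in\g_{>0}$;
\item[(iii)] $g^{-1}yg\equiv y+\zeta\pmod{\g_{>k}}$ for some $g\in U$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $g=1+A$ we have $g^{-1}yg=y+g^{-1}[y,A]$, so (ii) and (iii) are equivalent. Next,
\begin{equation}\label{comm}
[y,A]=\sum_\omega\bigl(y(t)-y(\omega t)\bigr)A_\omega D_\omega .
\end{equation}
The order of $y(t)-y(\omega t)$ is less than $k$ if and only if $\omega^{e(k)}\ne1$, and the $A_\omega\in t\C[[t]]$ are arbitrary. So (ii) says that $\zeta$ is a combination of the $t^kD_\omega$ with $\omega^{e(k)}\ne1$. These $p-e(k)$ operators form a basis of the kernel of $\tr$.
\end{proof}

\begin{definition}
For $k\ge q$ put $O_k=\{(g^{-1}yg)_{\le k}:g\in U\}$ and $X_k=O_k\cap\kk$. For $k>q$ put $\nu_k=\dim(\kk_k\cap\ker\tr)$.
\end{definition}

The set $O_k$ is an orbit of a finite-dimensional unipotent quotient of $U$, hence an affine space. Note that $X_q=O_q=\{t^q\}$.

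\begin{corollary}\label{step}
For $k>q$ there are regular functions $F_{k,j}$ on $O_{k-1}$ such that
$$O_k=\{\eta+\zeta:\ \eta\in O_{k-1},\ \zeta\in\g_k,\ \tr_j\zeta=F_{k,j}(\eta)\text{ for all }j\}.$$
Consequently,
$$X_k\cong\{\eta\in X_{k-1}:F_{k,j}(\eta)=0\text{ whenever $(j,k)$ is suspicious}\}\times\C^{\nu_k}.$$
\end{corollary}

\begin{proof}
Choose $g\in U$, depending regularly on $\eta$, with $(g^{-1}yg)_{\le k-1}=\eta$. Put $F_{k,j}(\eta)=\tr_j(g^{-1}yg)_k$. Conjugation by $g$ is trivial on $\g_{\ge k}/\g_{>k}$, so the first claim follows from Lemma \ref{key}. The forms $\tr_j$ involve disjoint sets of coordinates. Hence each equation whose left side is nonzero on $\kk_k$ can be solved for one coordinate of $\zeta\in\kk_k$.
\end{proof}

\begin{theorem}\label{reduction}
Let $k\ge q$, and suppose that no pair $(j,k')$ with $k'>k$ is suspicious. Put $\nu=\nu_{q+1}+\dots+\nu_k$. Then $X_k$ is isomorphic to the zero set of $\sigma(\Delta)$ polynomials in $\C^\nu$, and
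$$J_\Delta\times\C^a\cong X_k\times\C^b\qquad\text{with}\quad b-a=\dim\Delta+\sigma(\Delta)-\nu.$$
\end{theorem}

\begin{proof}
The first claim follows from Corollary \ref{step} by induction. The same corollary allows us to increase $k$ in the second claim, so assume that $\g_{>k-q}\subset\kk$.

The unipotent group $G=U/(1+\g_{>k-q})$ acts transitively on $O_k$ and on the variety $\mathcal L$ of lattices with the set of values $\Delta$. Under the orbit maps $g\mapsto gL_\Delta$ and $g\mapsto(g^{-1}yg)_{\le k}$, the subvarieties $J_\Delta\subset\mathcal L$ and $X_k\subset O_k$ have the same preimage in $G$. Both maps are trivial bundles with affine spaces as fibres. This gives the required isomorphism with $b-a=\dim\mathcal L-\dim O_k$.

Let $c_i=p-\dim\kk_i$ be the number of generators $\alpha$ with $\alpha+i\notin\Delta$. Then
$$\dim\mathcal L=\sum_{i\ge1}c_i,\qquad \dim O_k=\sum_{q<i\le k}\bigl(p-e(i)\bigr),$$
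$$\nu=\sum_{q<i\le k}\bigl(p-c_i-e(i)\bigr)+\sigma(\Delta).$$
Therefore $b-a+\nu=c_1+\dots+c_q+\sigma(\Delta)=\dim\Delta+\sigma(\Delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

Part (a) follows from Theorem \ref{reduction}, because every component of $X_k$ has codimension at most $\sigma(\Delta)$ in $\C^\nu$.

We prove (b) by induction on $p$. Let $\beta$ be the least $k\ge q$ with $e(k+1)=1$. Then $J_\Delta\sim X_k$ for all $k\ge\beta$. If $\beta=q$, then $X_\beta$ is a point and we are done.

Otherwise put $e=e(\beta)>1$, $u=t^e$ and $y'=y_{\le\beta-1}\in\C[u]$. Since $\Delta$ is admissible, $J_\Delta\sim X_{\beta-1}$. The torus $T=(\C^*)^e$ rescales the summands of $K=\bigoplus_{j=0}^{e-1}t^j\C((u))$. It commutes with $x$ and $y'$ and normalises $U$ and $\kk$, so it acts on $X_{\beta-1}$.

We claim that for $k<\beta$ every $T$-fixed $\eta\in O_k$ is the truncation of $g^{-1}y'g$ for some $g\in U^T$. By induction on $k$, we may assume that $\eta\equiv y'+\zeta\pmod{\g_{>k}}$ with $\zeta\in\g_k$. By Lemma \ref{key}, $\zeta\equiv[y',A]$ for some $A\in\g_{>0}$. Since $\zeta$ is $T$-invariant, we can replace $A$ by its invariant part and take $g=1+A$.

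The $T$-invariant operators are those preserving all the summands. Hence
\begin{equation}\label{fixed}
X_{\beta-1}^T\cong\prod_{j=0}^{e-1}X'_{k'}(\Delta_j),\qquad k'=\Bigl\lfloor\frac{\beta-1}{e}\Bigr\rfloor,\quad \Delta_j=\{b:j+eb\in\Delta\},
\end{equation}
where $X'$ refers to the branch $(u^{p/e},y')$. All exponents of $y'$ in $u$ are at most $k'$, so $X'_{k'}(\Delta_j)\sim J'_{\Delta_j}$. A suspicious pair $(i,k)$ for $\Delta_j$ gives the suspicious pair $(j+ei,ek)$ for $\Delta$, so each $\Delta_j$ is admissible. By induction every factor in \eqref{fixed} has Euler characteristic $1$, which proves (b).

In (c) we have $\beta=q+s$, $e=\gcd(p,q)$ and $y'=t^q$. The variety $X=X_{\beta-1}\sim J_\Delta$ is smooth. By Theorem \ref{reduction} it suffices to show that its tangent space at $t^q$ has dimension at least $\sum_{q<k<\beta}\nu_k$, since $X$ is then the whole ambient affine space.

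The branch $(u^{p/e},u^{q/e})$ has no suspicious pairs. So, by \eqref{fixed}, $X^T$ is an affine space through $t^q$ whose dimension is the sum of the terms $\nu_k$ with $e\mid k$. It lies in the degrees divisible by $e$.

If $e\nmid k$, then $\kk_k\cap\ker\tr$ is spanned by elements $\zeta$ supported on a single class modulo $e$. Such an element equals $[t^q,A]$ for some $A\in\g_{k-q}$ supported on the same class, and $A\zeta=0$. Hence $X$ contains the line
$$(1+zA)^{-1}t^q(1+zA)=t^q+z\zeta,\qquad z\in\C.$$
These lines give the remaining tangent directions.\qed

\section{Non-affine strata}\label{sec:cells}

\subsection{Explicit equations}

The strata depend only on the local ring of the branch, so we may assume that $p<q$ and $p\nmid q$. Suppose that there are at least two Puiseux pairs, and write
$$p=nd,\qquad q=md,\qquad \gcd(n,m)=1,\qquad m>n\ge2,\qquad d\ge2,$$
$$y=y'+\lambda t^{q+s}+\cdots,\qquad y'=y_{\le q+s-1}\in\C[t^d],\qquad \lambda\ne0,\qquad d\nmid s.$$
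A branch which is not in the list of Theorem \ref{A} satisfies one of two conditions:
\begin{enumerate}
\item[(I)] $d\ge3$ and $s\ge2$;
\item[(II)] $d=2$, $s\ge3$, and either $n\ge4$, or $n=3$ and $m\ge7$.
\end{enumerate}
Thus Theorem \ref{A} will follow from Lemmas \ref{caseI} and \ref{caseII}.

Put $K_j=t^j\C((t^d))$ for $j\in\Z/d$. Every operator splits into blocks $K_i\to K_j$. We say that it is \emph{supported on} $K_i$ if it vanishes on the other summands.

The minimal polynomial of $y'$ over $\C((x))$ has the form
$$f(Y)=Y^n-x^m+\sum_{pi+qj>nq}f_{ij}x^iY^j.$$
Let $\eta,\eta'\in t^q+\g_{>q}$ and $\eta-\eta'\equiv\zeta\pmod{\g_{>k}}$, where $\zeta\in\g_k$ and $q<k\le q+s$. Up to terms of higher degree, $f(\eta)-f(\eta')$ equals $\sum_{i=0}^{n-1}t^{(n-1-i)q}\zeta t^{iq}$. The numbers $a+iq$ run over all residues modulo $p$ congruent to $a$ modulo $d$, so
\begin{equation}\label{diff}
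\bigl(f(\eta)-f(\eta')\bigr)t^a=(\tr_a\zeta)\,t^{a+k+(n-1)q}+\cdots.
\end{equation}
In particular, $f(y)=n\lambda t^{nq+s}+\cdots$. Let $\Phi(\eta)$ denote the coefficient of $t^{nq+s}$ in the series $f(\eta)\cdot1$.

\begin{lemma}\label{explicit}
Let $\eta\in t^q+\g_{>q}$ and $q\le k\le q+s$. Then $\eta_{\le k}\in O_k$ if and only if $f(\eta)\equiv f(y)\pmod{\g_{>k+(n-1)q}}$. Moreover, $F_{q+s,0}=n\lambda-\Phi$ on $O_{q+s-1}$.
\end{lemma}

\begin{proof}
Both conditions hold for $k=q$. For $k>q$ we may assume by induction that $\eta_{\le k-1}\in O_{k-1}$. Then $\eta\equiv g^{-1}yg+\zeta\pmod{\g_{>k}}$, where $g\in U$, $\zeta\in\g_k$ and
$$\tr_j\zeta=\tr_j\eta_k-F_{k,j}(\eta_{\le k-1}).$$
Since $f(g^{-1}yg)=g^{-1}f(y)g\equiv f(y)\pmod{\g_{>nq+s}}$, both claims follow from \eqref{diff}.
\end{proof}

\subsection{The case $d\ge3$}

\begin{lemma}\label{caseI}
Under condition (I), let
$$\Delta=d\Z_{\ge0}\ \cup\ \{a\ge q:a\not\equiv s\ (\mathrm{mod}\ d)\}\ \cup\ \{a\ge p+q+s\}.$$
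Then $J_\Delta$ is nonempty and $\chi(J_\Delta)=0$.
\end{lemma}

\begin{proof}
We have $\Delta+d\subset\Delta$. The generators divisible by $d$ are $0,d,\dots,p-d$. It follows that the block $K_0\to K_s$ of $\kk_k$ vanishes for $k\le q+s$. Every other generator $a$ exceeds $q$, so $a+k\in\Delta$ for $k\ge q+s$. For $k>q+s$ the number $e(k)$ is a proper divisor of $d$, and each class modulo $e(k)$ contains such a generator. Hence $(0,q+s)$ is the only suspicious pair with $k\ge q+s$. By Theorem \ref{reduction}, Corollary \ref{step} and Lemma \ref{explicit},
$$J_\Delta\sim X=\{\eta\in t^q+\kk_{q+1}+\dots+\kk_{q+s-1}:\ f(\eta)\in\g_{\ge nq+s},\ \Phi(\eta)=n\lambda\}.$$

Let $\C^*$ act trivially on $K_0\oplus K_s$ and with weight $1$ on the other summands. Conjugation by this action preserves $X$. A fixed point $\eta$ maps $K_0$ to $K_0\oplus K_s$, and hence to $K_0$. But then $\Phi(\eta)=0$. So there are no fixed points, and $\chi(X)=0$.

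It remains to find a point of $X_{q+s}$. Put $l=2$ if $s\equiv1\pmod d$, and $l=1$ otherwise. Then $l<s$, $l<d$, and $0,l,s$ are distinct modulo $d$. Take $A\in\g_l$ supported on $K_0$ and $B\in\g_{s-l}$ supported on $K_l$. For $g=1+A+B$ we have $g^{-1}=1-A-B+BA$, so
$$\eta:=(g^{-1}yg)_{\le q+s}=\bigl(y'+[y',A]+[y',B]\bigr)_{\le q+s}-B[t^q,A]+\lambda t^{q+s}.$$
Let $\zeta\in\g_{q+s}$ be the block $K_0\to K_s$ of $\eta$. We check that $\eta-\zeta\in\kk$. The operator $y'$ lies in $\kk$ because $\Delta+d\subset\Delta$. The operator $[y',A]$ has degree at least $q$ and maps $K_0$ to $K_l$, so it lies in $\kk$ too. The operator $[y',B]$ and the remaining blocks of $\lambda t^{q+s}$ map $L_\Delta$ into $t^{2q+s}\C[[t]]\subset L_\Delta$.

Finally, $\tr_0\zeta=n\lambda-\tr_0(B[t^q,A])$. Since $n\ge2$, we can choose $A$ with $[t^q,A]\ne0$, and then choose $B$ with $\tr_0\zeta=0$. By Corollary \ref{step}, $\eta-\zeta\in X_{q+s}$.
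\end{proof}

\subsection{The case $d=2$}

\begin{lemma}\label{caseII}
Under condition (II), let $S=\{0,2,4,5,6,\dots\}$ if $n\ge4$, and $S=\{0,3,4,6,7,8,\dots\}$ if $n=3$. Put $\Delta=2S\cup(2S+p+q+s)$. Then $J_\Delta$ is nonempty and is not an affine space.
\end{lemma}

\begin{proof}
We have $J_\Delta\sim X_{q+s}$, so it suffices to find a nonconstant invertible function on $X_{q+s}$.

Let $\varphi\in\{3,5\}$ be the largest gap of the semigroup $S$. Since $n\in S$ and $m>\varphi$, the set $\Delta$ is a semi-module. Moreover, membership in $\kk_k$ for $k\ge q$ restricts only the block $K_0\to K_1$.

The even generators are the numbers $2(\gamma+n)$ with $\gamma\notin S$ and $\gamma+n\in S$. For $i\ge0$, an element of $\kk_{q+s-2i}$ can have a nonzero coefficient at this generator if and only if $\gamma-i\in S$. This forces $\gamma\ge0$, that is, $\gamma\in\{1,\varphi\}$. Therefore the block $K_0\to K_1$ has no free coefficient in degree $q+s$, two in degree $q+s-2$, and at most one in each smaller degree. Let $w$ be one of the two coefficients in degree $q+s-2$.

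{\bf The function $w$ has no zeros.} Let $\eta\in X_{q+s}$. By Lemma \ref{explicit}, $\Phi(\eta)=n\lambda$, so the block $K_0\to K_1$ of $\eta$ is nonzero. Let $\zeta\in\g_k$ be its lowest term; then $k\le q+s-2$. Apply \eqref{diff} to $\eta$ and to the operator $\eta'$ obtained by deleting this block. Since $f(\eta')$ preserves $K_0$ and $f(\eta)\in\g_{\ge nq+s}$, we get $\tr_0\zeta=0$. So $\zeta$ has at least two nonzero coefficients. Hence $k=q+s-2$ and $w\ne0$.

{\bf The function $w$ takes all nonzero values.} Let $\zeta\in\kk_{q+s-2}$ be supported on $K_0$, with coefficients $w\ne0$ and $-w$. The operator $f(y'+\zeta)$ has only the block $K_0\to K_1$, so all its terms have odd degree. By \eqref{diff} it lies in $\g_{\ge nq+s}$, and therefore $y'+\zeta\in O_{q+s-1}$.

Take $A\in\g_2$ and $\xi\in\g_{q+s}$, both supported on $K_1$. The numbers $\tr_0(A\zeta)$ and $\tr_1\xi$ can be prescribed arbitrarily. So, by Corollary \ref{step}, we can arrange that $y'+\zeta+A\zeta+\xi\in O_{q+s}$. Conjugating by $1+A$ and using $\zeta A=0$, we obtain
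$$\bigl((1+A)^{-1}y'(1+A)\bigr)_{\le q+s}+\zeta+\xi\in O_{q+s}.$$
The block $K_0\to K_1$ of this operator is $\zeta$, so the operator belongs to $X_{q+s}$.
\end{proof}

\section{Nested lattices and Euler characteristics}\label{sec:nested}

\subsection{Adding a Puiseux pair}

\begin{definition}
For two semi-modules of the same branch, let $J_{\Delta_0,\Delta_1}$ be the variety of pairs $(L_0,L_1)\in J_{\Delta_0}\times J_{\Delta_1}$ with $L_1\subset L_0$.
\end{definition}

\begin{lemma}\label{double}
Let $\Delta_0,\Delta_1$ be semi-modules for a branch $x=u^{p}$, $y=y(u)$. Put $u=t^2$, and consider the branch $(t^{2p},\,y(t^2)+t^{2r+1})$ with the semi-module
$$\Delta=2\Delta_0\cup(2\Delta_1+2p+2r+1).$$
If $r$ is large enough, then
$$\chi(J_\Delta)=\chi(J_{\Delta_0})\,\chi(J_{\Delta_1})-\chi(J_{\Delta_0,\Delta_1}).$$
\end{lemma}

\begin{proof}
In this proof $\g$ and $D_\omega$ refer to $\C((u))$. We write $A_1$ and $B_1$ for the coefficients of $D_1$ in the operators $A$ and $B$. Fix $c>0$ such that $\ord(y(u)-y(\omega u))\le c$ for all $\omega\ne1$ with $\omega^p=1$, and
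$$\g_{\ge c}\subset\Hom(L_0,xL_1)\subset\g_{\ge-c},\qquad u^c\C[[u]]L_1\subset L_0\cap L_1$$
for all lattices $L_0,L_1$ with the sets of values $\Delta_0,\Delta_1$. Here $\Hom$ is taken over $\C[[x]]$. We assume in particular that $r\ge3c$. Put
$$\Omega=J_{\Delta_0}\times J_{\Delta_1},\qquad W(L_0,L_1)=\{B_1:B\in\Hom(L_0,xL_1)\}\subset\C((u)).$$

{\bf Step 1.} The lattices in $\C((t))$ with the set of values $\Delta$ are exactly
$$L=(1+tA)L_0\oplus tu^rxL_1,\qquad A\in\g_{\ge0},$$
where $L_0,L_1$ have the sets of values $\Delta_0,\Delta_1$. Indeed, take a basis $f_a$ of $L$ indexed by the generators. The even and odd parts of the $f_a$ with even $a$ define $L_0$ and $A$. For odd $a$, the even part $l$ of $f_a$ lies in $L_0$ because $r$ is large, and we replace $f_a$ by $f_a-(1+tA)l$. The lattice $L$ determines $L_0$ and $L_1$, and it determines $A$ modulo $u^r\Hom(L_0,xL_1)$.

For large $r$ we have $u^{r+1}AL_0\subset L_0$ and $u^{2r+1}xL_1\subset L$. Separating even and odd parts, we see that $L$ is stable under $y+tu^r$ if and only if $(L_0,L_1)\in\Omega$ and
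$$[y,A]+u^r-Au^{r+1}A\in u^r\Hom(L_0,xL_1).$$
The last condition is equivalent to
\begin{equation}\label{riccati}
[y,A]+u^r(1-uA_1^2)\in u^r\Hom(L_0,xL_1).
\end{equation}
Indeed, by \eqref{comm} either of the two conditions forces $\ord A_\omega\ge r-2c$ for $\omega\ne1$, and then $Au^{r+1}A\equiv u^{r+1}A_1^2\pmod{\g_{\ge r+c}}$.

Fix $L_0$, $L_1$ and $A_1\bmod u^c$. Then \eqref{riccati} is an affine-linear condition on $A$. By \eqref{comm}, it has a solution if and only if $1-uA_1^2\in W(L_0,L_1)$.

{\bf Step 2.} Let $H$ be the group $1+u\C[[u]]$ taken modulo $u^c$. For $h\in H$, let $\Omega_h\subset\Omega$ be given by the condition $h\in W$. Since $W(L_0,hL_1)=hW(L_0,L_1)$, all the sets $\Omega_h$ are isomorphic. Step 1 now gives $\chi(J_\Delta)=\chi(\Omega_1)$.

Project the set $\{(L_0,L_1,h):h\in W\}$ to $H$ and to $\Omega$. The nonempty fibres of the second projection are affine spaces. Hence $\chi(\Omega_1)=\chi(\Omega^+)$, where $\Omega^+$ consists of the pairs for which $W$ contains a series of order $0$. The same argument for the set $\{(L_0,L_1,h):hL_1\subset L_0\}$ gives $\chi(J_{\Delta_0,\Delta_1})=\chi(\Omega^-)$. Here $\Omega^-$ consists of the pairs with $hL_1\subset L_0$ for some $h$ of order $0$.

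{\bf Step 3.} It remains to show that $\Omega=\Omega^+\sqcup\Omega^-$. Let $\langle h,w\rangle$ be the constant term of $hw$, and let $\Tr$ be the trace over $\C((x))$. The constant term of $\Tr(hB)$ equals $p\langle h,B_1\rangle$. Since $\Hom(L_0,xL_1)$ is a $\C[[x]]$-module, $h$ is orthogonal to $W$ if and only if $\Tr(hB)\in x\C[[x]]$ for all $B$ in this module. Taking matrix units for $B$, we obtain
$$W^\perp=\{h:hL_1\subset L_0\}.$$
Two series of order $0$ are never orthogonal, so $\Omega^+\cap\Omega^-=\emptyset$. If $W$ has no series of order $0$, then some linear form vanishes on $W+u\C[[u]]$ but not at $1$. This form is $\langle h,\cdot\rangle$ for a series $h$ of order $0$, so the pair lies in $\Omega^-$.
\end{proof}

\subsection{Proof of Theorem \ref{C}(a)}

We apply Lemma \ref{double} to $x=u^{11}$, $y=u^{36}+\mu u^{37}$ and
$$\Delta_0=\{0,48,96\}+\Gamma,\qquad \Delta_1=\{84,96\}+\Gamma,\qquad \Gamma=11\Z_{\ge0}+36\Z_{\ge0}.$$
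The bound on $r$ in its proof does not depend on $\mu$. Since $\Delta_1\subset\Delta_0$, the pair $(0,2r+1)$ is suspicious for $\Delta$, so $\Delta$ is not admissible. By Theorem \ref{B}(b), $\chi(J_\Delta)=1-\chi(J_{\Delta_0,\Delta_1})$.

If $\mu=0$, rescaling $u$ defines an action of $\C^*$ on $J_{\Delta_0,\Delta_1}$ with exactly one fixed point. Hence $\chi(J_\Delta)=0$.

Let us show that $J_{\Delta_0,\Delta_1}$ is empty for $\mu\ne0$. Reducing modulo $11$, one checks that
$$85,\ 133,\ 181\notin\Delta_0,\qquad 229\notin\Delta_1;$$
the least elements in the corresponding classes are $96,144,192$ and $240$. Suppose that $(L_0,L_1)\in J_{\Delta_0,\Delta_1}$. Choose $f_0,f_{48}\in L_0$ and $f_{84},f_{96}\in L_1$ of the form $f_a=u^a+c_au^{a+1}+\cdots$. Then
\begin{align*}
yf_{96}-x^{12}f_0&=(c_{96}+\mu-c_0)u^{133}+\cdots\in L_0,\\
y^5f_0-x^{12}f_{48}&=(c_0+5\mu-c_{48})u^{181}+\cdots\in L_0,\\
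yf_{48}-f_{84}&=(c_{48}+\mu-c_{84})u^{85}+\cdots\in L_0,\\
y^4f_{84}-x^{12}f_{96}&=(c_{84}+4\mu-c_{96})u^{229}+\cdots\in L_1.
\end{align*}
All four displayed coefficients must vanish. Their sum is $11\mu$, a contradiction.\qed

\subsection{Proof of Theorem \ref{C}(b)}

Fix $N\ge1$ and a subset $I\subset\{0,\dots,N\}$. We will construct admissible semi-modules $\Delta_1\subset\Delta_0$ for a branch
\begin{equation}\label{branch}
x=t^{3n},\qquad y=t^{q}+t^{q+1},\qquad q=3m,\quad m=4n+1,
\end{equation}
such that
\begin{equation}\label{goal}
\chi(J_{\Delta_0,\Delta_1})=1-(-1)^N(|I|-1).
\end{equation}
Lemma \ref{double} and Theorem \ref{B}(b) then give a stratum with Euler characteristic $(-1)^N(|I|-1)$ for the branch $(t^{6n},\,t^{6m}+t^{6m+2}+t^{2r+1})$. Every integer has this form.

A \emph{column} is a pair of triples $h^\varepsilon=(h^\varepsilon_0,h^\varepsilon_1,h^\varepsilon_2)$, $\varepsilon=0,1$. The \emph{neutral} column has $h^0=(0,3,6)$ and $h^1=(3,6,9)$. The following table defines six letters. Each letter stands for one column, except for $\mathsf V$, which stands for two consecutive columns. The effects will be explained in the proof of Lemma \ref{config}.

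\begin{center}
\begin{tabular}{c|c|c|l}
letter & $h^0$ & $h^1$ & effect\\ \hline
$\mathsf P^0$ & $(1,3,6)$ & neutral & $P^0$ may change\\
$\mathsf L^0$ & $(0,3,5)$ & neutral & $\Lambda^0$ may change\\
$\mathsf P^1$ & neutral & $(4,6,9)$ & $P^1$ may change\\
$\mathsf L^1$ & neutral & $(3,6,8)$ & $\Lambda^1$ may change\\
$\mathsf E$ & $(0,3,7)$ & neutral & requires $\Lambda^0=\Lambda^1$\\
$\mathsf V$ & $(0,3,2),\ (0,3,4)$ & neutral & $P^0$ may move vertically,\\
&&& $\Lambda^0$ may change
\end{tabular}
\end{center}

Put $\mathsf R=\mathsf L^1\mathsf P^1\mathsf V\mathsf E$. Let $\mathsf S_i$ be the word $\mathsf L^0\mathsf L^1\mathsf E$ if $i\in I$, and the empty word otherwise. In the word
$$\mathsf S_0\,\mathsf R\,\mathsf S_1\,\mathsf R\cdots\mathsf R\,\mathsf S_N\,\mathsf P^0,$$
insert a neutral column before every letter. Number the resulting columns cyclically by $\theta=0,\dots,n-1$. This defines $n$ in \eqref{branch}. Put
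$$\Delta_\varepsilon=\bigcup_{\theta=0}^{n-1}\bigcup_{j=0}^2\ \{3b+j:\ b\equiv\theta\ (\mathrm{mod}\ n),\ b\ge\theta+2n\,h_j^\varepsilon(\theta)\}.$$
These are semi-modules because $h_j^\varepsilon(\theta+1)\le h_j^\varepsilon(\theta)+2$. Also $\Delta_1\subset\Delta_0$, because $h^0_j\le h^1_j$.

For $j=0,1$, the pair $(j,q+1)$ is not suspicious for $\Delta_\varepsilon$ if $h^\varepsilon_{j+1}(\theta+1)\le h_j^\varepsilon(\theta)+2$ for some $\theta$. The letters $\mathsf P^0,\mathsf P^1,\mathsf V,\mathsf L^1$ provide such $\theta$. The pair $(2,q+1)$ is not suspicious because the largest generator is congruent to $2$ modulo $3$. So both semi-modules are admissible.

Let $V=\langle1,t,t^2\rangle$, and let $z\in\C^*$ act on $t^{3b}V$ by $z^b$. We call the invariant lattices \emph{graded}. Let $\mathcal H$ be the affine space of operators $\eta\in t^q+\g_{>q}$ which map each $t^{3b}V$ to $t^{3(b+m)}V$ and satisfy
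\begin{equation}\label{traces}
\tr_0\eta_{q+1}=\tr_1\eta_{q+1}=n.
\end{equation}
In the rest of this section, a \emph{pair} means a pair of lattices $L_1\subset L_0$ with the sets of values $\Delta_1,\Delta_0$. For $\eta\in\mathcal H$, let $Y_\eta$ be the variety of graded pairs preserved by $\eta$. Formula \eqref{goal} follows from the next two lemmas.

\begin{lemma}\label{localise}
If $\chi(Y_\eta)$ does not depend on $\eta\in\mathcal H$, then it equals $\chi(J_{\Delta_0,\Delta_1})$.
\end{lemma}

\begin{proof}
Choose $\ell>q+1$ so large that $\g_{>\ell}$ preserves all pairs. For a given pair, let $\mathcal A$ be the set of operators in $t^q+\g_{q+1}+\dots+\g_\ell$ which preserve it. This set is empty or an affine space. Let $\mathcal P$ be the constructible set of pairs for which some element of $\mathcal A$ satisfies \eqref{traces}.

A column $\mathsf E$ gives a generator $a=3(\theta+14n)+2$ of $\Delta_0$. Since $\Delta_1$ contains all integers from $54n$ on, $a+k\in\Delta_1$ for all $k>q$. Send the basis vector $f_a$ of $L_0$ to an element $t^{a+k}+\cdots$ of $L_1$, and send the other basis vectors to $0$. We get an operator in $\g_{\ge k}$ which preserves the pair. Its term of degree $k$ has only one nonzero coefficient, at $a$.

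Let $\mathcal A_k$ be the truncation of $\mathcal A$ in degree $k$. We have $e(q+1)=3$ and $e(k)=1$ for $k>q+1$. The operators just constructed allow us to adjust $\tr_2\eta_{q+1}$, and the single trace of $\eta_k$ for $k>q+1$. Hence, by Corollary \ref{step}, $\mathcal A_{q+1}\cap O_{q+1}$ is an affine space for pairs in $\mathcal P$ and is empty for other pairs. Similarly, for $k>q+1$ all fibres of $\mathcal A_k\cap O_k\to\mathcal A_{k-1}\cap O_{k-1}$ are nonempty affine spaces. So $\chi(\mathcal A\cap O_\ell)$ is the indicator function of $\mathcal P$.

On the other hand, the pairs preserved by a given $\eta\in O_\ell$ form a variety isomorphic to $J_{\Delta_0,\Delta_1}$, and $O_\ell$ is an affine space. Therefore $\chi(J_{\Delta_0,\Delta_1})=\chi(\mathcal P)$.

Let $z\in\C^*$ act on operators by conjugation followed by multiplication by $z^{-m}$. This action fixes $t^q$, preserves \eqref{traces} and has nonnegative weights on $\g_{>q}$. Hence $\mathcal P$ is invariant, and $\chi(\mathcal P)=\chi(\mathcal P^{\C^*})$. Letting $z\to0$, we see that a graded pair lies in $\mathcal P$ if and only if some $\eta\in\mathcal H$ preserves it. In this case such $\eta$ form an affine space. So $\chi(\mathcal P^{\C^*})$ is the Euler characteristic of the total space of the family $Y_\eta$ over $\mathcal H$.
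\end{proof}

\begin{lemma}\label{config}
For every $\eta\in\mathcal H$ we have $\chi(Y_\eta)=1-(-1)^N(|I|-1)$.
\end{lemma}

\begin{proof}
{\bf Step 1. From lattices to flags.} Write $\eta(t^{3b}v)=t^{3(b+m)}Z_bv$ for $v\in V$. The operators $Z_b$ are unitriangular and depend only on $b\bmod n$. A point of $Y_\eta$ is a collection of subspaces $W^\varepsilon_b\subset V$ with the prescribed sets of values such that
$$W^\varepsilon_b\subset W^\varepsilon_{b+n},\qquad Z_bW^\varepsilon_b\subset W^\varepsilon_{b+m},\qquad W^1_b\subset W^0_b.$$
For fixed $\varepsilon$ and $\theta$, the subspaces with $b\equiv\theta$ form a complete flag. Let $h'<h''<h'''$ be the entries of $h^\varepsilon(\theta)$. We say that the one-dimensional member of the flag is \emph{born} at $h'$ and \emph{dies} at $h''$. The two-dimensional member is born at $h''$ and dies at $h'''$.

Apply $(Z_{\theta-1}\cdots Z_0)^{-1}$ to both flags in column $\theta$. Define column $n$ to be the image of column $0$ under $Z=(Z_{n-1}\cdots Z_0)^{-1}$. Since $m=4n+1$, the remaining conditions say precisely that $W\subset W'$ in the following two situations:
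\begin{itemize}
\item $W$ and $W'$ lie in columns $\theta$ and $\theta+1$, have the same $\varepsilon$, and $\mathrm{birth}(W)+2<\mathrm{death}(W')$;
\item $W$ and $W'$ lie in the same column, have $\varepsilon=1$ and $\varepsilon=0$ respectively, and $\mathrm{birth}(W)<\mathrm{death}(W')$.
\end{itemize}

{\bf Step 2. Points and lines.} Identify the span of $1+at+ct^2$ with the point $(a,c)\in\C^2$. The subspaces with the values $\{0,1\}$ become the non-vertical lines, and those with the values $\{0,2\}$ become the vertical lines. By \eqref{traces},
$$Z(a,c)=(a-n,\ c-na+\gamma)$$
for a constant $\gamma$. Thus $Z$ decreases all abscissas and all slopes by $n$.

A neutral column carries a \emph{state}. It consists of two points $P^0,P^1$ and two non-vertical lines $\Lambda^0,\Lambda^1$ with
$$P^0\in\Lambda^0,\qquad P^1\in\Lambda^1,\qquad P^1\in\Lambda^0.$$
By the rules of Step 1, the states on the two sides of a letter agree, except for the effect listed in the table. Indeed, $\mathsf P^0$ removes only the equality of points on leaving the column, since $1+2\not<3$. The letter $\mathsf L^0$ removes only the equality of lines on entering the column, since $3+2\not<5$. The letters $\mathsf P^1$ and $\mathsf L^1$ are the same with heights shifted by $3$. The letter $\mathsf E$ adds $\Lambda^1\subset\Lambda^0$, since $6<7$. For $\varepsilon=0$, the first column of $\mathsf V$ carries the vertical line through the old $P^0$, with an arbitrary new $P^0$ on it. Its second column carries the new state. In all cases the intermediate flags are determined by the states.

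Each nonempty block $\mathsf R$ or $\mathsf S_i$ ends with $\mathsf E$. So before and after every block there is a single line $\Lambda=\Lambda^0=\Lambda^1$. The blocks act as follows.
\begin{itemize}
\item A block $\mathsf S_i$ with $i\in I$ replaces $\Lambda$ by any non-vertical line through $P^0$ and $P^1$.
\item A block $\mathsf R$ moves $P^1$ along $\Lambda$. It then replaces $\Lambda$ by any non-vertical line through the old and the new $P^1$, and moves $P^0$ vertically onto this line.
\item The last letter $\mathsf P^0$ moves $P^0$ along $\Lambda$.
\end{itemize}
The final state must be the image of the initial state under $Z$.

{\bf Step 3. Projection to the abscissas.} Let $a_0,\dots,a_N$ be the successive abscissas of $P^1$, and let $w$ be the abscissa of $P^0$ before the last letter. They define a map from $Y_\eta$ to the affine space
$$M=\{(w,a_0,\dots,a_N):a_N=a_0-n\}.$$
Its fibres are given by affine-linear equations on the ordinates of the points and the coefficients of the lines. So the nonempty fibres are affine spaces. We claim that the image is the complement of
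$$M^\circ=\{a_{i-1}\ne a_i\text{ for }1\le i\le N,\quad w\ne a_i\text{ for }i\in I\}\subset M.$$

Over $M^\circ$ no block can change $\Lambda$. This is impossible, because $Z$ changes its slope. Outside $M^\circ$, some block allows a rotation of $\Lambda$ about $P^1$, say when $P^1$ has abscissa $a_i$. Start with a line of slope $\tau$, change the slope to $\tau-n$ in this block, and keep the line in all other blocks. The ordinate of $P^1$ increases in total by
$$\tau(a_i-a_0)+(\tau-n)(a_N-a_i)=-n\tau-n(a_N-a_i).$$
For a suitable $\tau$, the final $P^1$ is therefore the image of the initial one under $Z$. Comparing slopes, we get the same for $\Lambda$, and the last letter puts $P^0$ in the required position. This proves the claim, and so $\chi(Y_\eta)=1-\chi(M^\circ)$.

{\bf Step 4. The Euler characteristic of $M^\circ$.} Let $Q$ be the set of $(a_0,\dots,a_N)$ with $a_N=a_0-n$ and $a_{i-1}\ne a_i$ for all $i$. The differences $d_i=a_i-a_{i-1}$ identify it with $\C\times\{d\in(\C^*)^N:\sum d_i=-n\}$. Hence $\chi(Q)=(-1)^{N-1}$.

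For a nonempty $S\subset I$, let $Q_S\subset Q$ be the locus where all $a_i$ with $i\in S$ coincide. If $|S|\ge2$, then rescaling the $d_i$ with $\min S<i\le\max S$ is an action of $\C^*$ on $Q_S$ without fixed points. So $\chi(Q_S)=0$. The fibres of $M^\circ\to Q$ are $\C\setminus\{a_i:i\in I\}$, and inclusion--exclusion gives
$$\chi(M^\circ)=\chi(Q)+\sum_{\emptyset\ne S\subset I}(-1)^{|S|}\chi(Q_S)=(-1)^N(|I|-1).\qedhere$$
\end{proof}

\section{Remarks}

Theorem \ref{A} concerns the stratification by values. It does not decide whether the Jacobi factors of the remaining branches have other cell decompositions.

The Euler characteristic of the whole Jacobi factor depends only on the characteristic exponents \cite{KT}. So the jump in Theorem \ref{C}(a) is compensated by other strata. For two Puiseux pairs, this Euler characteristic is the number of cabled Dyck paths \cite{KT}, which equals the number of admissible semi-modules with minimum $0$ \cite{GMO}. By Theorem \ref{B}(b), the contributions of the non-admissible strata then add up to zero. Hence the branches of Theorem \ref{C}(a) with $\mu\ne0$ also have a stratum of negative Euler characteristic.

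We do not know whether every integer already occurs for two Puiseux pairs. Nor do we have an exact formula for the dimension of a general stratum, beyond the bounds of Theorem \ref{B}(a).

\section*{Appendix}

We illustrate Lemma \ref{caseI} on the branch $(t^6,t^9+\lambda t^{11})$; a similar semi-module for $(p,q)=(6,9)$ is studied in \cite{GMO}. Here $n=2$, $m=d=3$, $s=2$ and
$$\Delta=\{0,3,6,9,10,12,13,15,16,17,\dots\}.$$
The generators are $0,3,10,13,17,20$, so $\dim\Delta=6+5+2+1=14$. The only suspicious pair is $(0,11)$.

We have $\kk_{10}=\g_{10}$ and $f(Y)=Y^2-x^3$. For $\eta=t^9+\zeta$ with $\zeta\in\g_{10}$,
$$f(\eta)t^a=\bigl(\zeta(a)+\zeta(a+3)\bigr)t^{a+19}+\zeta(a)\zeta(a+4)\,t^{a+20}.$$
Thus $X_{10}\cong\C^3$ is given by $\zeta(a+3)=-\zeta(a)$, and the suspicious pair contributes the equation $\zeta(0)\zeta(4)=2\lambda$. Therefore $J_\Delta\sim\C^*$ and $\dim J_\Delta=14$.

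\end{document}
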